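\documentclass[a4paper,english]{lipics-v2021}
\usepackage{booktabs}

\title{Short Proofs for Range Counting Oracles}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{Sublinear algorithms, range counting, Earth Mover's Distance, minimum spanning tree}
\nolinenumbers
\hideLIPIcs

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\emd}{\mathsf{EMD}}
\newcommand{\mst}{\mathsf{MST}}
\newcommand{\Ex}[1]{\mathbb{E}[#1]}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\grid}{\mathcal{G}}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}
\maketitle

\begin{abstract}
A range counting oracle reports how many points of a hidden $n$-point set in $[\Delta]^d$ lie in a given axis-parallel box. Driemel, Monemizadeh, Oh, Staals and Woodruff (SoCG 2025) proved that $\tilde O(s)$ such queries estimate the Earth Mover's Distance (EMD) with multiplicative error $O(\log\Delta)$ and additive error $O(n\Delta/s^{1+1/d})$, and that this trade-off is tight. They also proved that $\tilde O(\sqrt n)$ queries estimate the cost of a planar minimum spanning tree (MST) within a factor of $1\pm\eps$. We give short, self-contained proofs of these three statements. Both algorithms approximate the cost by a sum over the cells of a randomly shifted quadtree, in which each term depends only on the points inside its cell. The large cells are added up exactly, and one sample mean accounts for the rest. For MST, this also yields the bound $\tilde O(n^{(d-1)/(2d-1)})$ recently obtained by Krivo\v{s}ija, Monemizadeh, Munteanu and Psarros.
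\end{abstract}

\section{Introduction}

A large geometric data set is usually stored behind an index, and a few questions to the index cost far less than a pass over the data. Sublinear geometric algorithms ask which global properties of the data can be learned from such questions. The answer depends on the \emph{oracle} that models the index. Past choices include emptiness queries combined with nearest-neighbor queries in cones~\cite{CEF}, conditional sampling~\cite{GTZ}, and range counting~\cite{CS01,Mon}.

We work in the \emph{range counting oracle model}. The input points lie in $[\Delta]^d$, and a query returns the number of them in an axis-parallel box. We consider two problems. For a red set $R$ and a blue set $B$ of $n$ points each, $\emd(R,B)$ is the least total Euclidean length of a perfect matching between $R$ and $B$. For a set $P$ of $n$ points, $\mst(P)$ is the least total Euclidean length of a spanning tree of $P$. Driemel, Monemizadeh, Oh, Staals and Woodruff~\cite{DMOSW} gave the first sublinear estimators for both quantities in this model. We show that their main results follow from two elementary lemmas and a few lines of problem-specific argument.

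\begin{table}[ht]
\centering
\begin{tabular}{llccc}
\toprule
 & & Additive error & Multiplicative error & Queries\\
\midrule
$\emd$, $d=1$ & UB & $n\Delta/(\eps s^2)$ & $1\pm\eps$ & $O(s\log\Delta)$\\
$\emd$ & UB & $O(n\Delta/s^{1+1/d})$ & $O(\log\Delta)$ & $O(s\log\Delta)$\\
$\emd$ & LB & $O(n\Delta/s^{1+1/d})$ & any & $\Omega(s)$\\
$\mst$ & UB & -- & $1\pm\eps$ & $\tilde O(n^{(d-1)/(2d-1)})$\\
\bottomrule
\end{tabular}
\vspace{1ex}
\caption{The upper bounds (UB) and the lower bound (LB) proved in this paper.}
\label{tab:results}
\end{table}

\subparagraph{Our results.}
Table~\ref{tab:results} lists the statements we prove.
\begin{itemize}
\item For $\emd$, we prove the trade-off of~\cite{DMOSW} in every constant dimension (Theorem~\ref{thm:emd}). The original proof locates the partner of a sampled point in a greedy matching, sorts the edges into length classes, and estimates each class separately. Our algorithm never looks for a partner. It shares the red--blue imbalance of each cell among the points of that cell, and averages the shares of $s$ random points. We also give short proofs of the sharper bound on the line (Theorem~\ref{thm:line}) and of the matching lower bound (Theorem~\ref{thm:lb}).
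\item For $\mst$, we obtain a $(1\pm\eps)$-estimate from $\tilde O(n^{1/3})$ queries in the plane (Theorem~\ref{thm:mst}), which implies the $\tilde O(\sqrt n)$ bound of~\cite{DMOSW}. The original proof builds a spanner from a well-separated pair decomposition, samples non-empty cells almost uniformly, and searches contracted subgraphs of the spanner. We use none of these. The term of a cell is read off from a minimum spanning tree of a rounded copy of its points.
\end{itemize}
The paper~\cite{DMOSW} also contains bounds for cell sampling and a lower bound for $\mst$. We neither use nor reprove them.

\subparagraph{Related work.}
The closest work besides~\cite{DMOSW} is that of Krivo\v{s}ija, Monemizadeh, Munteanu and Psarros~\cite{KMMP}. They proved the bound $\tilde O(n^{(d-1)/(2d-1)})$ for $\mst$ and showed that its exponent is optimal. Two ideas in Section~\ref{sec:sum} are due to them: list the non-empty cells until a level has many of them, and below that level sample both input points and positions inside the listed cells. Their proof discretizes the radii and counts the components of a global graph on cells at each radius. This takes a graph search with random stopping, proxy components, a packing lemma, and a choice of estimator and sample size for each radius. In our proof, a random shift removes the search and the packing lemma, and one mixture distribution serves all radii. The price is a factor $\log^{O(d)}\Delta$ in the number of queries. Their result also covers a second access model, which we do not treat.

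The other ingredients are classical. The quadtree approximation of $\emd$ (Lemma~\ref{lem:tree}) is due to Charikar~\cite{Cha} and Indyk~\cite{Ind}. Expressing $\mst$ through component counts goes back to Chazelle, Rubinfeld and Trevisan~\cite{CRT}; see~\cite{CEF,CS09,FIS} for geometric and metric versions. Charging the edges cut by a random grid to the optimum is familiar from Arora~\cite{Aro}. Andoni, Nikolov, Onak and Yaroslavtsev~\cite{ANOY} compute spanning trees cell by cell in a shifted quadtree, and Lemma~\ref{lem:local} is in their spirit; random grids are also applied to spanning trees in~\cite{GTZ,Seg}. Lemma~\ref{lem:sample} is ordinary importance sampling, where mixtures are a standard device~\cite{Hes}. The cell sampler of~\cite{DMOSW} already weights a point by the inverse count of its cell, and our lower bound streamlines their hidden-gadget construction.

\subparagraph{Preliminaries.}
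The dimension $d$ is a constant, $\Delta\ge2$ is a power of two without loss of generality, and $[\Delta]=\{0,\dots,\Delta-1\}$. The notation $\tilde O$ hides factors $\polylog\Delta$, and $\opt$ denotes the cost being estimated. Points may coincide. For $\emd$, each query names the color to be counted. Since the input points are integral, we may query half-open boxes with real coordinates.

Let $L=\log_2(2\Delta)$ and choose a shift $v\in[\Delta]^d$ uniformly at random. The \emph{root} of our quadtree is the cube $[0,2\Delta)^d-v$, which contains $[\Delta]^d$. For $0\le i\le L$, let $\grid_i$ be the partition of the root into half-open cubes of side $2^i$, the \emph{cells of level $i$}. A cell of level $0$ contains exactly one lattice point. A cell is \emph{non-empty} if it contains an input point. We can draw a uniformly random input point with $O(L)$ queries~\cite{Mon}: walk down from the root, choosing each child with probability proportional to its count.

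An edge is \emph{cut at level $i$} if its endpoints lie in different cells of $\grid_i$. Put $\Lambda=10\sqrt d\,L$.

\begin{lemma}\label{lem:cut}
Fix edges of total length $w$ with endpoints in $[\Delta]^d$, and let $X_i$ be the number of them that are cut at level $i$. With probability at least $9/10$, we have $\sum_{i=0}^{L}2^iX_i\le\Lambda w$.
\end{lemma}
\begin{proof}
We have $X_L=0$. For $i<L$ the shift is uniform modulo $2^i$, so an edge $pq$ is cut with probability at most $\|p-q\|_1/2^i\le\sqrt d\,\|p-q\|/2^i$. The sum thus has expectation at most $\sqrt d\,Lw$. Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $\mathcal C$ be a set of cells with weights $g(c)\ge0$ of total $\Gamma$. Let $\mu$ be a probability distribution on the root with $\mu(c)>0$ for all $c\in\mathcal C$. Suppose that
\[
f(x)=\sum_{c\in\mathcal C:\ x\in c}\frac{g(c)}{\mu(c)}
\]
never exceeds $M$. Then, with probability at least $8/9$, the mean of $f$ over $s$ independent samples from $\mu$ is within $3\sqrt{M\Gamma/s}$ of $\Gamma$.
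\end{lemma}
\begin{proof}
We have $\Ex{f}=\Gamma$ and $\Ex{f^2}\le M\Gamma$. Apply Chebyshev's inequality to the mean.
\end{proof}

\section{Sublinear algorithms for the Earth Mover's Distance}

We call $Z$ an \emph{$(\alpha,\beta)$-estimate} if $\opt-\beta\le Z\le\alpha\cdot\opt+\beta$. The parameter $s\ge1$ may be assumed to be an integer, by rounding it up. The two subsections are independent.

\subsection{An algorithm for points on a line}

On the line, $\opt$ is an integral, and we estimate it by stratified sampling.

\begin{theorem}\label{thm:line}
Let $R$ and $B$ have $n$ points each in $[\Delta]$, and let $s\ge1$ and $\eps>0$. With $O(s\log\Delta)$ range counting queries we can compute a number $Z$ such that $|Z-\opt|\le\eps\cdot\opt+n\Delta/(\eps s^2)$ with probability at least $3/4$.
\end{theorem}
\begin{proof}
Let $F(x)$ be the number of red points minus the number of blue points in $[0,x]$. For non-integral $x$, every matching has at least $|F(x)|$ edges passing over $x$, and the left-to-right matching has exactly that many. Hence $\opt=\int_0^\Delta|F(x)|\,dx$.

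Cut $[0,\Delta)$ at the multiples of $\Delta/s$ and at every $\lceil n/s\rceil$-th point of $R\cup B$ in sorted order. These at most $2s$ points are found by binary search. We get $O(s)$ intervals $J=[y,y')$, each of length $|J|\le\Delta/s$ and with fewer than $n/s$ points in its interior. Independently for each $J$, draw $x_J\in J$ uniformly and compute $Y_J=|J|\cdot|F(x_J)|$ with two queries. Return $Z=\sum_JY_J$.

Then $\Ex{Z}=\opt$. Since $F$ varies by at most $n/s$ on $J$, the values of $Y_J\ge0$ lie within $\beta=n\Delta/s^2$ of their minimum. So $\Var[Y_J]\le\Ex{(Y_J-\min Y_J)^2}\le\beta\,\Ex{Y_J}$, and $\Var[Z]\le\beta\cdot\opt$. By Chebyshev's inequality, $|Z-\opt|\le2\sqrt{\beta\cdot\opt}\le\eps\cdot\opt+\beta/\eps$ with probability at least $3/4$.
\end{proof}

\subsection{An algorithm for every dimension}

\begin{theorem}\label{thm:emd}
Let $R$ and $B$ have $n$ points each in $[\Delta]^d$, and let $s\ge1$. With $O(s\log\Delta)$ range counting queries we can compute an $\bigl(O(\log\Delta),\,O(n\Delta/s^{1+1/d})\bigr)$-estimate of $\emd(R,B)$ with probability at least $4/5$.
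\end{theorem}

Let $n_r(c)$ and $n_b(c)$ be the numbers of red and blue points in a cell $c$. For $c\in\grid_i$ put $g(c)=2^i\,|n_r(c)-n_b(c)|$, and let $G$ be the sum of $g$ over all cells.

\begin{lemma}[\cite{Cha,Ind}]\label{lem:tree}
We always have $\opt\le\sqrt d\,G$. With probability at least $9/10$, we also have $G\le2\Lambda\cdot\opt$.
\end{lemma}
\begin{proof}
Let $D_i=\sum_{c\in\grid_i}|n_r(c)-n_b(c)|$, so that $G=\sum_i2^iD_i$. Visit the cells bottom-up, and in each cell match the remaining points until one color runs out. Exactly $D_i$ points remain after level $i$, and $D_L=0$. The edges made at level $0$ have length zero. At level $i+1$ we make at most $D_i/2$ edges, each of length at most $\sqrt d\,2^{i+1}$. This proves the first claim.

For the second, apply Lemma~\ref{lem:cut} to an optimal matching. An uncut edge adds nothing to any difference $n_r(c)-n_b(c)$, and a cut edge changes two of them by one. So $D_i\le2X_i$.
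\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emd}]
Let $k$ be the lowest level that has at most $s$ cells, and note that $2^k\le4\Delta/s^{1/d}$ if $k>0$. The levels $i\ge k$ have at most $2s$ cells in total, and we add up their values $g(c)$ exactly. To this we add the sample mean of Lemma~\ref{lem:sample}, where $\mathcal C$ consists of the non-empty cells below level $k$ and $\mu$ is uniform on the $2n$ input points. Call the result $Z$. Drawing a sample and evaluating $f$ on it takes $O(L)$ queries.

A cell $c\in\mathcal C$ of level $i$ satisfies
\[
\frac{g(c)}{\mu(c)}=2n\cdot2^i\cdot\frac{|n_r(c)-n_b(c)|}{n_r(c)+n_b(c)}\le2n\cdot2^i .
\]
Summing over $i<k$ gives $f\le8n\Delta/s^{1/d}$. Put $\beta=n\Delta/s^{1+1/d}$. For every shift, Lemma~\ref{lem:sample} shows that with probability at least $8/9$,
\[
|Z-G|\le3\sqrt{8\beta G}\le G/2+36\beta .
\]
By Lemma~\ref{lem:tree}, the number $2\sqrt d\,Z$ is therefore a $(6\sqrt d\,\Lambda,\,72\sqrt d\,\beta)$-estimate with probability at least $\frac9{10}\cdot\frac89=\frac45$.
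\end{proof}

If all $2n$ points are distinct, then $\opt\ge n$. Adding the additive error bound to the estimate then gives a purely multiplicative guarantee.

\begin{corollary}
For distinct points, $O(s\log\Delta)$ queries approximate $\emd(R,B)$ with probability at least $3/4$ within a factor of $O(\log\Delta+\Delta/s^{1+1/d})$, and within a factor of $O(1+\Delta/s^2)$ if $d=1$.
\end{corollary}

\begin{remark}
For $s\ge2$, both occurrences of $\log\Delta$ in Theorem~\ref{thm:emd} can be replaced by $\log s$. The levels with $2^i\le\Delta/s^{1+1/d}$ contribute at most $4\beta$ to $G$, so we may omit them. Only $O(\log s)$ levels remain. Sum over these alone in Lemma~\ref{lem:cut}, and stop each sampling walk at the lowest of them.
\end{remark}

\section{A lower bound for the Earth Mover's Distance}

We now show that the additive error of Theorem~\ref{thm:emd} forces $\Omega(s)$ queries, whatever the multiplicative error. An upper limit on $s$ is needed, because $O(\min\{n\log\Delta,\Delta^d\})$ queries reveal the whole input. Other constant factors in the additive error are handled by scaling $s$.

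\begin{theorem}\label{thm:lb}
Let $2^d\le s\le\min\{n,\Delta^d\}$, let $\beta<n\Delta/(2s^{1+1/d})$, and let $\alpha\ge1$ be arbitrary. An algorithm that returns an $(\alpha,\beta)$-estimate of $\emd(R,B)$ with probability at least $2/3$ on every input needs $\Omega(s)$ range counting queries.
\end{theorem}
\begin{proof}
Let $u$ be the largest power of two with $(2u)^d\le s$, and let $b=\Delta/(2u)$. Partition $[\Delta]^d$ into $m=u^d>s/4^d$ cubes of side $2b$. The cube with lowest corner $y$ has the \emph{sites} $y+b\sigma$ for $\sigma\in\{0,1\}^d$. A site is even or odd according to the parity of $\sum_l\sigma_l$.

In the \emph{base instance}, $n$ red points are spread as evenly as possible over all even sites, and a blue point lies on each red point. Its cost is $0$. Every even site holds at least $w=\lfloor n/(2^{d-1}m)\rfloor\ge1$ points of each color. To \emph{flip} a cube, remove $w$ blue points from each of its even sites and put $w$ blue points on each of its odd sites. These $2^{d-1}w\ge n/(2m)$ points are at distance at least $b$ from all red points. So an instance with one flipped cube costs at least
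\[
\frac{nb}{2m}=\frac{n\Delta}{4u^{d+1}}\ge\frac{n\Delta}{s^{1+1/d}}>2\beta ,
\]
and no output is correct both for it and for the base instance.

Flipping the cube at $y$ lowers the blue count of a box $J_1\times\dots\times J_d$ by
\[
w\prod_{l=1}^d\bigl(\mathbf 1[y_l\in J_l]-\mathbf 1[y_l+b\in J_l]\bigr).
\]
This is zero unless the cube contains one of the $2^d$ vertices of the box. Suppose that the algorithm makes at most $q$ queries. For fixed random bits, its run on the base instance is then unchanged by flipping any one cube, apart from at most $2^dq$ exceptions. By averaging, there is a cube whose flip changes the output with probability at most $2^dq/m$. Both runs are correct with probability at least $1/3$, and in that case their outputs differ. Hence $q\ge m/(3\cdot2^d)=\Omega(s)$.
\end{proof}

\begin{remark}
The construction extends to distinct points when $n\le\Delta^d/2^{d+3}$. Then $(b/2)^d\ge4w$, so $[b/2]^d$ contains points $a_1,\dots,a_{w+1}$ with even first coordinate. At a site $z$, put the $j$th red point at $z+a_j$ and the $j$th blue point at $z+a_j+(1,0,\dots,0)$. A flip moves the blue points with $j\le w$. It changes a count by a sum of products of the form above, which again vanishes unless the cube contains a vertex of the box. So $\Omega(s)$ queries are needed to tell cost $n$ from cost at least $n\Delta/(2s^{1+1/d})$.
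\end{remark}

\section{An algorithm for the cost of a minimum spanning tree}

Let $P$ be a set of $n$ points in $[\Delta]^d$, let $T$ be a minimum spanning tree of $P$, and let $0<\eps\le1/2$. Let $X_i$ be the number of edges of $T$ that are cut at level $i$. In the analysis we assume that the shift satisfies the conclusion of Lemma~\ref{lem:cut}:
\begin{equation}\label{eq:good}
\sum_{i=0}^L2^iX_i\le\Lambda\cdot\opt .
\end{equation}
Let $m_i$ be the number of non-empty cells of level $i$. Deleting the edges cut at level $i$ splits $T$ into $X_i+1$ subtrees, each inside one cell. Hence
\begin{equation}\label{eq:cells}
1\le m_i\le X_i+1 .
\end{equation}

\subsection{Reduction to a sum over cells}

For a finite non-empty set $Q$ and $t\ge0$, let $N(Q,t)$ be the number of edges longer than $t$ in a minimum spanning tree of $Q$. By Kruskal's algorithm, joining all pairs of $Q$ at distance at most $t$ gives a graph with $N(Q,t)+1$ components. An edge of length $\ell$ is counted exactly for $t\in[0,\ell)$, so $\int_0^\infty N(Q,t)\,dt=\mst(Q)$.

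We evaluate this integral cell by cell. Each $t$ is assigned to a level on which the cut edges cause little error, and each cell is inspected at a resolution much finer than $t$. Put
\[
\eta=\eps/\Lambda,\qquad \rho=\bigl\lceil2\sqrt d/(\eps\eta)\bigr\rceil,\qquad t_i=\eta\,(2^i-1)\ \text{ for }0\le i\le L,\qquad t_{L+1}=\infty .
\]
Split a non-empty cell $c\in\grid_i$ into $\rho^d$ congruent half-open subcubes, and round each point of $P\cap c$ to the lowest corner of its subcube. Let $P_c$ be the set of rounded points, and define
\[
g(c)=\int_{t_i}^{t_{i+1}}N(P_c,t)\,dt .
\]
We can find $P_c$, and hence $g(c)$, with $\rho^d$ queries. For $i<L$ the interval of integration has length $\eta2^i$, so $g(c)\le\rho^d2^i$. Let $G$ be the sum of $g$ over all non-empty cells.

\begin{lemma}\label{lem:local}
If \eqref{eq:good} holds, then $(1-2\eps)\,\opt\le G\le(1+3\eps)\,\opt$.
\end{lemma}
\begin{proof}
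Fix a level $i$ and $t\in[t_i,t_{i+1})$. Rounding changes a distance inside a cell of level $i$ by at most $\eps t$. Indeed, for $i\ge1$ the change is at most $\sqrt d\,2^i/\rho\le\eps\eta2^{i-1}\le\eps t$, and for $i=0$ the cell has only one lattice point.

Let $H$ be the graph on $P$ that joins two points if they share a cell of level $i$ and their rounded copies are at distance at most $t$. It has $m_i+\sum_cN(P_c,t)$ components, where $c$ ranges over the non-empty cells of level $i$. Every edge of $H$ has length at most $(1+\eps)t$, so $H$ has at least $1+N(P,(1+\eps)t)$ components. Every uncut edge of $T$ of length at most $(1-\eps)t$ belongs to $H$, so $H$ has at most $1+N(P,(1-\eps)t)+X_i$ components. With \eqref{eq:cells} this gives
\[
N\bigl(P,(1+\eps)t\bigr)-X_i\ \le\ \sum_cN(P_c,t)\ \le\ N\bigl(P,(1-\eps)t\bigr)+X_i .
\]
Integrate over $[t_i,t_{i+1})$ and sum over $i$. Since $X_L=0$, the terms $X_i$ contribute $\eta\sum_{i<L}2^iX_i\le\eps\cdot\opt$. Hence $\opt/(1+\eps)-\eps\cdot\opt\le G\le\opt/(1-\eps)+\eps\cdot\opt$, which implies the claim.
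\end{proof}

\subsection{Estimating the sum}\label{sec:sum}

As for $\emd$, we add up the large cells exactly and sample the small ones. Let
\[
K=108\,L\Lambda\rho^d/\eps^2,\qquad s=\bigl\lceil K\,n^{(d-1)/(2d-1)}\bigr\rceil,\qquad\text{so that}\quad s^{2-1/d}\ge K\,n^{1-1/d}.
\]

\subparagraph{Algorithm.}
Starting at the root, list the non-empty cells level by level, by querying the children of the cells just listed. Stop at the first level $k$ with $m_k\ge s$ or $k=0$, and add up $g$ over all listed cells. If $k=0$, this sum is $G$ and we return it.

Otherwise, let $\mu$ be the following distribution. With probability $1/2$, draw a uniformly random point of $P$. With probability $1/2$, draw a uniformly random lattice point from the $m_k$ listed cells of level $k$. Let $\mathcal C$ be the set of non-empty cells below level $k$. For $c\in\mathcal C$ of level $i$, one query determines
\[
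\mu(c)=\frac12\left(\frac{|P\cap c|}{n}+\frac{2^{d(i-k)}}{m_k}\right).
\]
Return the sum over the listed cells plus the mean of Lemma~\ref{lem:sample} over $s$ samples from $\mu$.

\begin{lemma}\label{lem:sum}
The algorithm makes $O(sL\rho^d)$ queries. If \eqref{eq:good} holds, its output is within $\eps\cdot\opt$ of $G$ with probability at least $8/9$.
\end{lemma}
\begin{proof}
Each level has fewer than $2^ds$ listed cells, and each sample lies in at most $L$ cells of $\mathcal C$. This gives the number of queries.

For the error we may assume $k>0$, so that $m_k\ge s\ge2$. By \eqref{eq:cells} and \eqref{eq:good}, we have $m_k2^k\le2X_k2^k\le2\Lambda\cdot\opt$. Since $a+b\ge a^{1-1/d}\,b^{1/d}$ for $a,b>0$, every $c\in\mathcal C$ of level $i$ satisfies
\[
\mu(c)\ \ge\ \frac12\Bigl(\frac1n\Bigr)^{1-1/d}\Bigl(\frac{2^{d(i-k)}}{m_k}\Bigr)^{1/d}
=\frac{2^i}{2\,m_k2^k}\Bigl(\frac{m_k}{n}\Bigr)^{1-1/d}
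\ \ge\ \frac{2^i}{4\Lambda\cdot\opt}\Bigl(\frac sn\Bigr)^{1-1/d}.
\]
As $g(c)\le\rho^d2^i$, the factor $2^i$ cancels in $g(c)/\mu(c)$. So Lemma~\ref{lem:sample} applies with $M=4L\Lambda\rho^d\,(n/s)^{1-1/d}\cdot\opt$, and our choice of $s$ gives $M/s\le\eps^2\,\opt/27$. By Lemma~\ref{lem:local}, the total weight of $\mathcal C$ is $\Gamma\le G\le3\cdot\opt$. With probability at least $8/9$, the error is therefore at most $3\sqrt{M\Gamma/s}\le\eps\cdot\opt$.
\end{proof}

\subsection{Combining the bounds}

Inequality \eqref{eq:good} holds with probability at least $9/10$. By Lemmas~\ref{lem:local} and~\ref{lem:sum}, the output is then within $4\eps\cdot\opt$ of $\opt$ with probability at least $8/9$. Moreover, $\Lambda=O(L)$ and $\rho=O(L/\eps^2)$. Replacing $\eps$ by $\eps/4$ proves the following theorem.

\begin{theorem}\label{thm:mst}
Let $P$ be a set of $n$ points in $[\Delta]^d$, and let $0<\eps<1$. With probability at least $4/5$, we can estimate $\mst(P)$ within a factor of $1\pm\eps$ using
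\[
O\bigl(n^{(d-1)/(2d-1)}\,\eps^{-4d-2}\log^{2d+3}\Delta\bigr)
\]
range counting queries. For $d=2$ and fixed $\eps$, this is $\tilde O(n^{1/3})$, and in particular $\tilde O(\sqrt n)$.
\end{theorem}

\end{document}
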